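\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{assumption}{Assumptions}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf An integral criterion of Strauss type for semilinear\\[3pt]
wave equations with arbitrary time-dependent\\[5pt]
speed of propagation and damping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
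{\bf Abstract.}
Small data blowup for $\pa_t^2u-a(t)^2\Delta u+b(t)\pa_tu=|u|^p$ is studied for coefficients which are only locally integrable. In every dimension the lifespan is shown to satisfy $J(T_\ep)\le C\ep^{-p(p-1)}$, where $J$ is an explicit integral involving only the primitives of $a$ and $b$. This covers the critical Strauss-type exponent, left open by Sobajima--Tsutaya--Wakasugi, and its logarithmic refinements. Their lifespan estimate is also proved without any condition on derivatives of the coefficients. In three dimensions, for a class of regular coefficients, a matching lower bound is obtained, and small solutions are global exactly when $J(\infty)<\infty$. The main tool is a monotone quantity which replaces the Liouville--Green approximation.
\end{quote}

\section{Introduction}

We study the lifespan of solutions to
\begin{equation}\label{P}
\begin{cases}
\pa_t^2u-a(t)^2\Delta u+b(t)\pa_tu=|u|^p&\text{in }\R^N\times(0,T),\\
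(u,\pa_tu)(0)=(\ep f,\ep g)&\text{in }\R^N,
\end{cases}
\end{equation}
where $N\ge1$, $p>1$, $\ep>0$ is small, and $f,g$ are supported in $\{|x|<r_0\}$. Throughout the paper $p'=\frac p{p-1}$ and
\[
A(t)=\int_0^ta(r)\,dr,\qquad B(t)=\int_0^tb(r)\,dr .
\]
The problem \eqref{P} contains the generalized Tricomi equation and the wave equation in spatially flat Friedmann--Lema\^{\i}tre--Robertson--Walker spacetimes. Our purpose is to show that blowup of Strauss type, up to and including the critical case, follows from the growth of $A$ and $B$ alone.

For $a\equiv1$ and $b\equiv0$, the threshold between blowup and global existence is the Strauss exponent $p_{\rm S}(N)$, the positive root of $2+(N+1)p-(N-1)p^2=0$ ($N\ge2$); see John \cite{John} and Georgiev--Lindblad--Sogge \cite{GLS}. Blowup at $p=p_{\rm S}(N)$ in high dimensions is due to Yordanov--Zhang \cite{YZ} and Zhou \cite{Zhou}, and the corresponding lifespan bound $\exp(C\ep^{-p(p-1)})$ to Takamura--Wakasa \cite{TaWa}; see also Ikeda--Sobajima--Wakasa \cite{ISW}. The same blowup results hold with a nonnegative integrable damping (Lai--Takamura \cite{LT}, Wakasa--Yordanov \cite{WY}). For global existence in that case with $N=3,4$, see Liu--Wang \cite{LW}.

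When $a(t)=(1+t)^\alpha$ and $b(t)=\mu(1+t)^{-1}$ with $\alpha>-1$ and $\mu\ge0$, the Strauss range becomes $\gamma(N+\frac{\mu}{1+\alpha},\alpha;p)\ge0$, where
\[
\gamma(n,\alpha;p)=2+\Big(n+1-\frac{3\alpha}{1+\alpha}\Big)p-\Big(n-1+\frac{\alpha}{1+\alpha}\Big)p^2 .
\]
We refer to \cite{DLR,IS,TL} for $\alpha=0$, to He--Witt--Yin \cite{HWY} and Lin--Tu \cite{LinTu} for $\mu=0$, and to Tsutaya--Wakasugi \cite{TsWa} and Lai--Palmieri--Takamura \cite{LPT} for the combined model. These works use the explicit form of the coefficients.

A case between the integrable and the scale-invariant damping,
\begin{equation}\label{logb}
a\equiv1,\qquad b(t)=\frac{\theta}{(e+t)\log(e+t)}\quad(\theta>0),
\end{equation}
was recently treated by Nascimento--Palmieri \cite{NP}, together with its variants with iterated logarithms. For \eqref{logb} they proved blowup at $p=p_{\rm S}(N)$ provided that $\theta<\frac1{p(p-1)}$.

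The work closest to this paper is that of Sobajima--Tsutaya--Wakasugi \cite{STW}. They consider general coefficients satisfying
\begin{equation}\label{STWass}
\begin{gathered}
0<a\in C^2([0,\infty)),\qquad 0\le b\in C^1([0,\infty))\cap L^1(0,\infty),\\
(a^{-1})'',\ (a^{-1}b)'\in L^1(0,\infty),\qquad (a^{-\frac12})'\in L^2(0,\infty),\\
(a^{-1})'\to0,\quad a^{-1}b\to0\quad(t\to\infty).
\end{gathered}
\end{equation}
Besides an estimate of Kato type, which needs only the first line of \eqref{STWass}, their main theorem states that the lifespan $T$ satisfies
\begin{equation}\label{STWest}
\ep\le CT^{-\frac{p^2+1}{p(p-1)}}A(T)^{\frac Np}
\left(\int_0^Ta(t)^{\frac{p'}2}(1+A(t))^{(N-1)(1-\frac{p'}2)}\,dt\right)^{\frac1{p'}}.
\end{equation}
If $a$ behaves like $(1+t)^\alpha$ with corresponding bounds on two derivatives, this gives blowup for $\gamma(N,\alpha;p)>0$. The bound $\exp(C\ep^{-p(p-1)})$ for $\gamma(N,\alpha;p)=0$ is expected in \cite[Remark 1.2]{STW} but not proved there.

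We work under the following conditions. The second is used only for lower bounds of the lifespan.

\begin{assumption}\mbox{}
\begin{itemize}
\item[\bf(H1)] $0\le a\in L^2_{\rm loc}([0,\infty))$, $a\not\equiv0$, and $b\in L^1_{\rm loc}([0,\infty))$ is real-valued.
\item[\bf(H2)] $0<a\in C^2([0,\infty))$, $b\in C^1([0,\infty))$, and for some $\alpha>-1$ and $\mu\in\R$,
\[
t\frac{a'}{a}\to\alpha,\quad t^2\Big(\frac{a'}a\Big)'\to-\alpha,\quad tb\to\mu,\quad t^2b'\to-\mu\qquad(t\to\infty).
\]
\end{itemize}
\end{assumption}

\begin{definition}
Let $f,g\in L^1(\R^N)$. We call
$u\in C([0,T);L^1(\R^N))\cap L^p_{\rm loc}([0,T);L^p(\R^N))$
a {\it weak solution} of \eqref{P} in $(0,T)$ if $u(0)=\ep f$, $\supp u(t)\subset\{|x|\le r_0+A(t)\}$, and for every $\zeta\in C^\infty(\R^N)$ the function $t\mapsto\int u(t)\zeta\,dx$ is of class $C^1$ with
\begin{equation}\label{weak}
e^{B(t)}\frac d{dt}\int_{\R^N}u(t)\zeta\,dx
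=\ep\int_{\R^N}g\zeta\,dx+\int_0^te^{B}\int_{\R^N}\big(a^2u\Delta\zeta+|u|^p\zeta\big)\,dx\,dr .
\end{equation}
The lifespan $T_\ep\in[0,\infty]$ is the supremum of all $T$ for which a weak solution exists ($T_\ep=0$ if there is none).
\end{definition}

The {\it strong solutions} of \cite{STW}, which belong to $\bigcap_{j=0}^2C^j([0,T);H^{2-j}(\R^N))$ and have finite speed of propagation, are weak solutions. Our upper bounds hold for all weak solutions and our lower bounds are obtained with strong ones. Hence the results below apply to either notion of lifespan. For blowup we assume, as in \cite{STW}, that
\begin{equation}\label{data}
f,g\ge0,\qquad f+g\not\equiv0,\qquad \supp f\cup\supp g\subset\{|x|<r_0\}.
\end{equation}
Put
\[
k=\frac{p(p+3)}2,\qquad \ell=\frac{(p-1)(Np+2)}2,\qquad m=\frac{p(p-1)}2,
\]
and define
\begin{equation}\label{J}
J(T)=\int_0^T\frac{t^{k-1}}{(1+A(t))^{\ell}\,e^{m\overline B(t)}}\,dt,
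\qquad \overline B(t)=\max_{t/2\le r\le t}B(r).
\end{equation}
Note that $\overline B=B$ if $b\ge0$. The main result is the following.

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $p>1$. Assume {\bf(H1)}, and let $f,g\in L^1(\R^N)$ satisfy \eqref{data}. Then there is a constant $C$ such that
\[
J(T_\ep)\le C\ep^{-p(p-1)}\qquad\text{for every }\ep\in(0,1].
\]
In particular, if $J(\infty)=\infty$, then $T_\ep<\infty$ for every $\ep\in(0,1]$.
\end{theorem}

Under one-sided bounds of power type it takes a familiar form.

\begin{corollary}\label{cor}
In addition to the assumptions of Theorem \ref{thm:main}, suppose that
\[
A(t)\le K(1+t)^{1+\alpha},\qquad e^{B(t)}\le K(1+t)^{\mu}\qquad(t\ge0)
\]
for some $\alpha>-1$, $\mu\in\R$ and $K>0$. Put $\gamma=\gamma(N+\frac\mu{1+\alpha},\alpha;p)$. Then for $\ep\in(0,1]$,
\[
T_\ep\le
\begin{cases}
C\ep^{-\frac{2p(p-1)}{(1+\alpha)\gamma}}&\text{if }\gamma>0,\\[2pt]
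\exp\big(C\ep^{-p(p-1)}\big)&\text{if }\gamma=0.
\end{cases}
\]
\end{corollary}

The next theorem shows that the function $J$ cannot be improved in three dimensions.

\begin{theorem}\label{thm:lower}
Let $N=3$ and $p>1$. Assume {\bf(H2)} and
\begin{equation}\label{range}
\frac{|\mu-1|}{1+\alpha}<3-\frac2p .
\end{equation}
Let $(f,g)\in H^2(\R^3)\times H^1(\R^3)$ be supported in $\{|x|<r_0\}$. Then there are $c,\ep_0>0$ such that for $\ep\in(0,\ep_0]$ the problem \eqref{P} has a strong solution in $(0,T)$ whenever $T\in(0,\infty]$ and $J(T)\le c\ep^{-p(p-1)}$.

Consequently, if $J(\infty)<\infty$, then the solution is global for small $\ep$. If $J(\infty)=\infty$ and \eqref{data} holds, then for small $\ep$,
\[
c\ep^{-p(p-1)}\le J(T_\ep)\le C\ep^{-p(p-1)} .
\]
\end{theorem}

The last theorem gives two estimates which depend on $a$ itself and not only on the size of $A$. The first is \eqref{STWest} without the assumptions \eqref{STWass}.

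\begin{theorem}\label{thm:osc}
Under the assumptions of Theorem \ref{thm:main}, suppose that $B$ is bounded. Fix $t_0>0$ with $A(t_0)>0$. Then the following hold for $\ep\in(0,1]$, with $C$ independent of $\ep$ and $T$.
\begin{itemize}
\item[\rm(i)] The inequality \eqref{STWest} holds for every finite $T$ with $4t_0<T\le T_\ep$.
\item[\rm(ii)] If $a$ and $B$ are periodic with a common period and $ae^B$ is not a.e.\ constant, then $T_\ep\le C\log(2/\ep)$ for every $p>1$.
\end{itemize}
\end{theorem}

\begin{remark}
We compare these statements with earlier results.
\begin{itemize}
\item[(i)] Corollary \ref{cor} with $\mu=0$ contains \cite[Corollary 1.3]{STW} and proves the critical estimate expected there. It requires no lower bound for $a$, no derivative of $a$ or $b$, and neither the sign nor the integrability of $b$ on $(0,\infty)$. It also recovers the Strauss-type upper bounds for \eqref{P} with integrable damping or explicit powers recalled above.

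\item[(ii)] If $B$ is bounded above, then $J(T)\ge cT^k(1+A(T))^{-\ell}$. Hence blowup occurs as soon as
\[
\liminf_{t\to\infty}\frac{\log A(t)}{\log t}<\frac{p(p+3)}{(p-1)(Np+2)} .
\]
So it is enough to control the light cone along one sequence of times.

\item[(iii)] For \eqref{logb} with $N\ge2$ and $p=p_{\rm S}(N)$, Theorem \ref{thm:main} gives
\[
\log T_\ep\le C\ep^{-\frac{p(p-1)}{1-m\theta}}\ \ \text{if }\theta<\tfrac2{p(p-1)},
\qquad
\log\log T_\ep\le C\ep^{-p(p-1)}\ \ \text{if }\theta=\tfrac2{p(p-1)} .
\]
This doubles the range of $\theta$ in \cite{NP} and improves the lifespan bound there, which has $1-2m\theta$ in place of $1-m\theta$. For $N=3$ both bounds are sharp, and small solutions are global when $\theta>\frac2{p(p-1)}=2-\sqrt2$.

Similarly, let $a(t)=(1+t)^\alpha(\log(e+t))^\theta$, $b\equiv0$ and $\gamma(N,\alpha;p)=0$. Then blowup occurs for $\theta\le1/\ell$, and this threshold is exact for $N=3$. Logarithmic thresholds of a related kind, for perturbations of the nonlinearity, are studied in \cite{CR,WZ}.

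\item[(iv)] Let $N=3$ and assume {\bf(H2)} with $\mu=0$. Then $A(t)=t^{1+\alpha+o(1)}$ and $e^{B(t)}=t^{o(1)}$, so $J(\infty)<\infty$ implies
\[
\frac1{1+\alpha}\le\frac\ell k=\frac{(p-1)(3p+2)}{p(p+3)}<3-\frac2p .
\]
Thus, for all $\alpha>-1$ and $p>1$, small data global existence holds if and only if $J(\infty)<\infty$.

\item[(v)] Let $N=3$, $a\equiv1$ and $b(t)=\mu(1+t)^{-1}$ with $0<\mu<\frac{14}5$. This is the whole range in which $p_{\rm S}(3+\mu)$ exceeds the Fujita exponent $\frac53$. Since \eqref{range} holds for all $p\ge\frac53$, the critical exponent is $p_{\rm S}(3+\mu)$. Earlier existence results for $\mu\le2$ include \cite{DLR,KS,LZ,HSZ}. We know of no earlier proof for $2<\mu<\frac{14}5$; see \cite{LG} for a recent account.

\item[(vi)] By Theorem \ref{thm:osc} (ii), Theorem \ref{thm:lower} fails without some restriction on oscillations. This is in line with parametric resonance, which is known to destroy global existence for other nonlinearities (see \cite{NY}). We do not prove lower bounds for $N\ne3$, and we make no claim of optimality outside \eqref{range}.
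\end{itemize}
\end{remark}

Let us describe the idea. Following Yordanov--Zhang \cite{YZ}, we test the equation against a positive function $\phi$ with $\Delta\phi=\phi$. Then $U_\lambda(t)=\int u(x,t)\phi(\lambda x)\,dx$ satisfies $(e^BU_\lambda')'\ge\lambda^2a^2e^BU_\lambda$. In \cite{STW} the corresponding homogeneous equation is solved asymptotically by the Liouville--Green method, and this is the reason for \eqref{STWass}. For blowup, however, one side of the asymptotics is enough, and that side is always true:
\begin{equation}\label{idea}
\frac d{dt}\Big(e^{B-2\lambda A}U_\lambda U_\lambda'\Big)\ge e^{B-2\lambda A}\big(U_\lambda'-\lambda aU_\lambda\big)^2\ge0 .
\end{equation}
The same product, without the factor $e^{-2\lambda A}$, is used in \cite[Lemma 3.4]{STW} to determine signs. To reach the critical case we integrate a power of this monotone quantity over $\lambda$. Superposition in $\lambda$ is borrowed from Wakasa--Yordanov \cite{WY}, and the use of a one-dimensional $L^p$ inequality to gain a logarithm goes back to \cite{YZ}. The resulting functional satisfies a closed superlinear inequality on every time interval, with a constant independent of $a$ and $b$ (Proposition \ref{prop:key}).

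Section \ref{sec:pre} contains the facts on ordinary differential equations that we need. Theorem \ref{thm:main}, Corollary \ref{cor} and Theorem \ref{thm:osc} are proved in Section \ref{sec:test}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}. A representation formula is verified in the Appendix.

\section{Preliminaries}\label{sec:pre}

From now on we assume {\bf(H1)} and write
\[
\rho(t)=e^{B(t)},\qquad L(t)=r_0+A(t).
\]
In this section $\lambda>0$, $0\le t_1<t_2$ and $0\le G\in L^1(t_1,t_2)$. We consider $U\in C^1([t_1,t_2])$ such that $\rho U'$ is absolutely continuous and
\begin{equation}\label{ode}
(\rho U')'=\lambda^2a^2\rho U+\rho G\quad\text{a.e.},\qquad U(t_1)\ge0,\quad U'(t_1)\ge0 .
\end{equation}
The pair $(U,\rho U')$ solves a first-order linear system whose coefficients and source are nonnegative and integrable. By Picard iteration, $U\ge0$ and $U'\ge0$ on $[t_1,t_2]$. We may therefore define
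\[
Q(t)=e^{-\lambda A(t)}\big(\rho(t)U(t)U'(t)\big)^{\frac12}.
\]

\begin{lemma}\label{lem:mono}
The function $Q$ is nondecreasing. Moreover, for every $\tau\in[t_1,t_2]$,
\[
Q(t_2)\ge Q(t_1)+e^{-\lambda A(t_2)}\left(\int_\tau^{t_2}\frac{dt}{\rho}\right)^{\frac12}\int_{t_1}^\tau\rho G\,dt .
\]
\end{lemma}

\begin{proof}
The first assertion follows from the identity
\begin{equation}\label{Qprime}
(Q^2)'=e^{-2\lambda A}\rho\,\big((U'-\lambda aU)^2+GU\big).
\end{equation}
For the second, write $U=y+z$, where $y$ solves \eqref{ode} with $G=0$ and the data of $U$ at $t_1$, and $z$ solves \eqref{ode} with zero data. All of $y,y',z,z'$ are nonnegative, so the Cauchy--Schwarz inequality gives
\[
(UU')^{\frac12}\ge(yy')^{\frac12}+(zz')^{\frac12}.
\]
Applying the first assertion to $y$, we get $Q(t_2)\ge Q(t_1)+e^{-\lambda A(t_2)}(\rho zz')(t_2)^{1/2}$. Put $I=\int_{t_1}^\tau\rho G\,dt$. Then $\rho z'\ge I$ on $[\tau,t_2]$, and hence $z(t_2)\ge I\int_\tau^{t_2}\rho^{-1}dt$. This proves the claim.
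\end{proof}

For regular coefficients, the Liouville--Green approximation gives a lower bound for $e^{-\lambda A}U$ of size $Q(t_1)(\lambda a\rho)^{-1/2}$. The next two lemmas are averaged versions of this bound which need no regularity.

\begin{lemma}\label{lem:average}
Let $E\subset[t_1,t_2]$ be measurable and let $\rho\le\rho_0$ on $E$. Then, with $c>0$ depending only on $p$,
\[
\int_E\big(e^{-\lambda A}U\big)^p\,dt\ge c\,Q(t_1)^p\,|E|^{1+\frac p2}\big(\rho_0(1+\lambda A(t_2))\big)^{-\frac p2}.
\]
\end{lemma}

\begin{proof}
Divide $[t_1,t_2]$ into $n\le1+\lambda A(t_2)$ intervals $I_i=[s_{i-1},s_i]$ on each of which $\lambda A$ increases by at most $1$. Put $h_i(t)=|E\cap[s_{i-1},t]|$. Since $(U^2)'=2\rho^{-1}e^{2\lambda A}Q^2$ and $Q$ is nondecreasing,
\[
e^{-2\lambda A(t)}U(t)^2\ge2e^{-2}\rho_0^{-1}Q(t_1)^2h_i(t),\qquad t\in I_i .
\]
As $h_i'$ is a.e.\ the indicator function of $E$, we have
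$\int_{E\cap I_i}h_i^{p/2}dt=(1+\frac p2)^{-1}|E\cap I_i|^{1+p/2}$.
By convexity, $\sum_i|E\cap I_i|^{1+p/2}\ge n^{-p/2}|E|^{1+p/2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:negative}
Let $\lambda=1$, let $B$ be bounded, and suppose $U(t_1),U'(t_1)>0$. Let $q>1$, and let $W>0$ be absolutely continuous with $|W'|\le KaW$. Put $V=e^{-A}U$ and $H=e^{-A}\rho U'$. Then
\[
\int_{t_1}^{t_2}WV^{-q}\,dt\le C\,\frac{W(t_1)}{V(t_1)^{q-1}H(t_1)}+CQ(t_1)^{-q}\int_{t_1}^{t_2}Wa^{\frac q2}\,dt,
\]
where $C$ depends only on $q$, $K$ and $\sup|B|$.
\end{lemma}

\begin{proof}
We have $V,H>0$, $VH=Q^2$, $V'=H/\rho-aV$ and $H'\ge\rho a^2V-aH$. With $\xi=a\rho V/H\ge0$, logarithmic differentiation gives
\[
\big(WV^{1-q}H^{-1}\big)'\le\rho^{-1}WV^{-q}\big(-(q-1)+(K+q)\xi-\xi^2\big).
\]
The last factor is bounded above on $[0,\infty)$ and is less than $-\frac{q-1}2$ near $\xi=0$. It is therefore at most $-\frac{q-1}2+C\xi^{q/2}$. Since
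$V^{-q}\xi^{q/2}=(a\rho)^{q/2}Q^{-q}\le Ca^{q/2}Q(t_1)^{-q}$,
integration over $[t_1,t_2]$ finishes the proof.
\end{proof}

\section{Test function methods with monotone quantities}\label{sec:test}

Let $\phi(x)$ be the mean value of $e^{x\cdot\omega}$ over $\omega\in S^{N-1}$ (so $\phi(x)=\cosh x$ if $N=1$). It is well known (see \cite{YZ}) that
\begin{equation}\label{phi}
\Delta\phi=\phi,\qquad 1\le\phi(x)\le C(1+|x|)^{-\frac{N-1}2}e^{|x|}.
\end{equation}
The first inequality below is the usual consequence of H\"older's inequality. The second controls all scales $\lambda$ at once with the same right-hand side.

\begin{lemma}\label{lem:hardy}
Let $v\in L^p(\R^N)$ be supported in $\{|x|\le R\}$, and put
$I(\lambda)=e^{-\lambda R}\int|v(x)|\phi(\lambda x)\,dx$.
Then, with $C$ depending only on $N$ and $p$,
\begin{align}
I(1)^p&\le CR^{(N-1)(\frac p2-1)}\|v\|_{L^p}^p,\label{holder}\\
\int_0^\infty I(\lambda)^p\lambda^{\frac{(N+1)p}2-2}\,d\lambda&\le CR^{(N-1)(\frac p2-1)}\|v\|_{L^p}^p .\label{hardy}
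\end{align}
\end{lemma}

\begin{proof}
Put $\tilde v(y)=\int_{|x|=R-y}|v|\,dS$ for $0<y<R$, and $\tilde v(y)=0$ for $y\ge R$. By H\"older's inequality,
$\|\tilde v\|_{L^p(0,\infty)}^p\le CR^{(N-1)(p-1)}\|v\|_{L^p}^p$.
For $y=R-|x|\ge0$ we have $\lambda R\le(1+\lambda|x|)(1+\lambda y)$, so \eqref{phi} yields
\[
I(\lambda)\le C(\lambda R)^{-\frac{N-1}2}\int_0^\infty e^{-\lambda y/2}\tilde v(y)\,dy .
\]
This implies \eqref{holder}. Next, the substitutions $\sigma=1/\lambda$, $y=\sigma z$ and Minkowski's inequality give
\begin{align*}
\int_0^\infty\left(\int_0^\infty e^{-\lambda y/2}\tilde v(y)\,dy\right)^p\lambda^{p-2}d\lambda
&=\int_0^\infty\left(\int_0^\infty e^{-z/2}\tilde v(\sigma z)\,dz\right)^pd\sigma\\
&\le\left(\int_0^\infty e^{-z/2}z^{-\frac1p}dz\right)^p\|\tilde v\|_{L^p}^p ,
\end{align*}
which proves \eqref{hardy}.
\end{proof}

In the rest of this section $u$ is a weak solution in $(0,T)$ whose data satisfy \eqref{data}. Set
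\[
F(t)=\int_{\R^N}|u(x,t)|^p\,dx,\qquad U_\lambda(t)=\int_{\R^N}u(x,t)\phi(\lambda x)\,dx .
\]
By \eqref{weak} and \eqref{phi}, $U_\lambda$ satisfies \eqref{ode} with
\[
G(t)=\int_{\R^N}|u(x,t)|^p\phi(\lambda x)\,dx\ge F(t),
\]
first with $t_1=0$ and then, by positivity, on every $[t_1,t_2]\subset[0,T)$. Let $Q_\lambda$ be the corresponding quantity $Q$. By \eqref{weak}, it is jointly continuous in $(\lambda,t)$. Our functional is
\[
Y(t)=\int_{1/L(t)}^{2/r_0}Q_\lambda(t)^p\,\lambda^{\frac{Np}2-2}\,d\lambda,\qquad t\in[0,T).
\]
It is continuous, and it is nondecreasing by Lemma \ref{lem:mono}.

\begin{proposition}\label{prop:key}
There is $c>0$, depending only on $N$ and $p$, such that for all $0\le t_1<t_2<T$,
\[
Y(t_2)-Y(t_1)\ge c\,(t_2-t_1)^k\,L(t_2)^{-\ell}\Big(\max_{[t_1,t_2]}\rho\Big)^{-m}\,Y(t_1)^p .
\]
\end{proposition}

\begin{proof}
{\it Step 1.} Let $E\subset[t_1,t_2]$ be a measurable set on which $\rho_0/2\le\rho\le\rho_0$ and $L_0/2\le L\le L_0$, for some constants $\rho_0,L_0>0$. We claim that
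\begin{equation}\label{claim}
Y(t_2)-Y(t_1)\ge c\,|E|^kL_0^{-\ell}\rho_0^{-m}\,Y(t_1)^p .
\end{equation}
We may assume $|E|>0$. Since $Y$ is nondecreasing, we may also assume $t_1=\inf E$ and $t_2=\sup E$. Then $L_0/2\le L\le L_0$ on the whole of $[t_1,t_2]$. Choose $\tau$ so that $E_1=E\cap[t_1,\tau]$ has measure $|E|/2$.

For $1/L(t_1)\le\lambda\le2/r_0$ we have $e^{-\lambda L(t)}\ge e^{-2}e^{-\lambda A(t)}$ and $1+\lambda A(t_2)\le2\lambda L_0$. We apply \eqref{hardy} with $v=u(t)$ and $R=L(t)$, integrate over $E_1$, and use Lemma \ref{lem:average}:
\begin{align}
\int_{E_1}F\,dt
&\ge cL_0^{(N-1)(1-\frac p2)}\int_{1/L(t_1)}^{2/r_0}\left(\int_{E_1}\big(e^{-\lambda A}U_\lambda\big)^pdt\right)\lambda^{\frac{(N+1)p}2-2}d\lambda\notag\\
&\ge c\,|E|^{1+\frac p2}\rho_0^{-\frac p2}L_0^{N-1-\frac{Np}2}\,Y(t_1).\label{Flower}
\end{align}
On the other hand, $\int_\tau^{t_2}\rho^{-1}dt\ge|E|/(2\rho_0)$ and $\int_{t_1}^\tau\rho G\,dt\ge\frac{\rho_0}2\int_{E_1}F\,dt$. Hence for $1/L(t_2)\le\lambda\le2/L(t_2)$, Lemma \ref{lem:mono} gives
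\[
Q_\lambda(t_2)^p-Q_\lambda(t_1)^p\ge\big(Q_\lambda(t_2)-Q_\lambda(t_1)\big)^p
\ge c\,(|E|\rho_0)^{\frac p2}\left(\int_{E_1}F\,dt\right)^p .
\]
For all other $\lambda$ the left-hand side is nonnegative. Therefore
\begin{align*}
Y(t_2)-Y(t_1)&\ge\int_{1/L(t_2)}^{2/r_0}\big(Q_\lambda(t_2)^p-Q_\lambda(t_1)^p\big)\lambda^{\frac{Np}2-2}d\lambda\\
&\ge cL_0^{1-\frac{Np}2}(|E|\rho_0)^{\frac p2}\left(\int_{E_1}F\,dt\right)^p .
\end{align*}
Inserting \eqref{Flower} we obtain \eqref{claim}, because
\[
\frac p2+p\Big(1+\frac p2\Big)=k,\qquad \frac p2-\frac{p^2}2=-m,\qquad 1-\frac{Np}2+p\Big(N-1-\frac{Np}2\Big)=-\ell .
\]

{\it Step 2.} Let $\bar\rho=\max_{[t_1,t_2]}\rho$. The interval $[t_1,t_2]$ is the union of the sets
\[
E_{ij}=\Big\{t\in[t_1,t_2]\;;\;2^{-i-1}<\frac{\rho(t)}{\bar\rho}\le2^{-i},\ \ 2^{-j-1}<\frac{L(t)}{L(t_2)}\le2^{-j}\Big\}
\]
over all integers $i,j\ge0$. By \eqref{claim},
\[
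|E_{ij}|\,Y(t_1)^{\frac pk}\le C\,2^{-\frac{im+j\ell}k}\Big(\bar\rho^{\,m}L(t_2)^\ell\big(Y(t_2)-Y(t_1)\big)\Big)^{\frac1k}.
\]
Since $m,\ell>0$, we can sum over $i$ and $j$. Taking the $k$-th power completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t_0>0$ with $A(t_0)>0$. It suffices to bound $J(T)$ for any weak solution in $(0,T)$. Since $J(2t_0)<\infty$ and $\ep\le1$, we may assume $T>2t_0$. Write $M_f=\int f\,dx$ and $M_g=\int g\,dx$. The functions $U_\lambda$ and $\rho U_\lambda'$ are nondecreasing, so
\begin{equation}\label{start}
U_\lambda(t_0)\ge\ep\Big(M_f+M_g\int_0^{t_0}\frac{dt}\rho\Big),\qquad
(\rho U_\lambda')(t_0)\ge\ep\Big(M_g+\lambda^2M_f\int_0^{t_0}\rho a^2dt\Big).
\end{equation}
Using this for $1/r_0\le\lambda\le2/r_0$, we find $Y(t_0)\ge c\ep^p$.

Let $t\in[2t_0,T)$ and put $\Omega(t)=L(t)^{-\ell}e^{-m\overline B(t)}$. By Proposition \ref{prop:key},
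\begin{equation}\label{step}
Y(s')-Y(s)\ge c\,\Omega(t)(s'-s)^kY(s)^p,\qquad t/2\le s<s'\le t .
\end{equation}
We show that
\begin{equation}\label{telescope}
t^k\Omega(t)\le C\big(Y(t/2)^{1-p}-Y(t)^{1-p}\big).
\end{equation}
If $Y(t)\le2Y(t/2)$, the mean value theorem gives
\[
Y(t/2)^{1-p}-Y(t)^{1-p}\ge(p-1)\big(2Y(t/2)\big)^{-p}\big(Y(t)-Y(t/2)\big),
\]
and \eqref{telescope} follows from \eqref{step}. Suppose instead that $Y(t)>2Y(t/2)$. By continuity there are $t/2=s_0<s_1<\dots<s_n=t$ such that $Y(s_i)=2^iY(t/2)$ and $Y(s_{i+1})\le2Y(s_i)$ for $0\le i<n$. Then \eqref{step} yields
\[
s_{i+1}-s_i\le C\,2^{-\frac{i(p-1)}k}\big(\Omega(t)Y(t/2)^{p-1}\big)^{-\frac1k}.
\]
Summing over $i$, we get $t^k\Omega(t)\le CY(t/2)^{1-p}$. This again implies \eqref{telescope}, because $Y(t)^{1-p}\le2^{1-p}Y(t/2)^{1-p}$.

Finally we integrate \eqref{telescope} with respect to $dt/t$. For $2t_0<R<T$,
\begin{align*}
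\int_{2t_0}^Rt^{k-1}\Omega(t)\,dt
&\le C\left(\int_{t_0}^{2t_0}Y^{1-p}\frac{dt}t-\int_{R/2}^RY^{1-p}\frac{dt}t\right)\\
&\le CY(t_0)^{1-p}\le C\ep^{-p(p-1)} .
\end{align*}
Since $L$ and $1+A$ are comparable, letting $R\uparrow T$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A direct computation shows $k-(1+\alpha)\ell-\mu m=\frac{1+\alpha}2\gamma$. Hence $J(T)\ge c\int_1^Tt^{\frac{1+\alpha}2\gamma-1}dt$ for $T\ge1$, and Theorem \ref{thm:main} applies.
\end{proof}

For Theorem \ref{thm:osc} we need an upper bound for $F$. It is essentially \cite[Proposition 3.3]{STW}; we include the proof because our assumptions are weaker.

\begin{lemma}\label{lem:kato}
If $B$ is bounded, then $\int_0^{R/2}F\,dt\le CR^{-\frac{p+1}{p-1}}L(R)^N$ for $0<R<T$.
\end{lemma}

\begin{proof}
The function $U_0=\int u\,dx$ satisfies $(\rho U_0')'=\rho F$ and $|U_0|\le CL^{N/p'}F^{1/p}$. Put
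\[
\psi(t)=\left(\int_t^R\rho^{-1}dr\Big/\int_0^R\rho^{-1}dr\right)^{2p'} .
\]
Then $\psi\ge c$ on $[0,R/2]$, $\psi(R)=\psi'(R)=0$, $\psi'(0)<0$ and $|(\rho\psi')'|\le CR^{-2}\psi^{1/p}$. We integrate by parts twice. The boundary terms at $t=0$ are nonpositive, so
\[
\int_0^R\psi\rho F\,dt\le\int_0^R(\rho\psi')'U_0\,dt
\le CR^{-2}\big(RL(R)^N\big)^{\frac1{p'}}\left(\int_0^R\psi F\,dt\right)^{\frac1p}.
\]
As $1-2p'=-\frac{p+1}{p-1}$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Let $4t_0<R<T_\ep$ and take a weak solution which exists beyond $R$. Put $V=e^{-A}U_1$, $H=e^{-A}\rho U_1'$ and $W=L^{(N-1)(1-p'/2)}$. By \eqref{start}, $V(t_0)\ge c\ep$ and $H(t_0)\ge c\ep$. By \eqref{holder},
\begin{equation}\label{VF}
V\le CW^{\frac1{p'}}F^{\frac1p}\quad\text{a.e.}
\end{equation}

(i) Since $|W'|\le CaW$, Lemma \ref{lem:negative} with $q=p'$ gives
\[
\int_{t_0}^{R/2}WV^{-p'}dt\le C\ep^{-p'}\Big(1+\int_0^RWa^{\frac{p'}2}dt\Big)\le C\ep^{-p'}\int_0^RWa^{\frac{p'}2}dt,
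\]
where the last step uses $A(t_0)>0$. We divide \eqref{VF} by $V$, integrate over $[t_0,R/2]$, and apply H\"older's inequality and Lemma \ref{lem:kato}:
\[
\frac R4\le C\Big(R^{-\frac{p+1}{p-1}}L(R)^N\Big)^{\frac1p}\,\ep^{-1}\left(\int_0^RWa^{\frac{p'}2}dt\right)^{\frac1{p'}}.
\]
As $L(R)\le CA(R)$, this is \eqref{STWest} with $T=R$. The case $T=T_\ep<\infty$ follows by a limit.

(ii) Let $\tau_0$ be the period, and consider \eqref{ode} with $\lambda=1$ and $G=0$ as a system for $(U,\rho U')$. Its monodromy matrix has positive entries, as the first Picard iterate shows. By Perron's theorem there are a solution $y$ with $y,y'>0$ and a number $\Lambda>0$ such that $y(t+\tau_0)=\Lambda y(t)$.

Suppose that $y'=ay$ a.e.\ in $(0,\tau_0)$. Then $r=\rho y'/y$ equals $a\rho$ a.e.\ and satisfies $r'=\rho a^2-r^2/\rho=0$, so $a\rho$ is constant, contrary to the assumption. Hence, by \eqref{Qprime}, the quantity $Q$ associated with $y$ satisfies
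\[
Q(0)<Q(\tau_0)=\Lambda e^{-A(\tau_0)}Q(0).
\]
It follows that $e^{-A(t)}y(t)\ge ce^{\delta t}$ for some $\delta>0$. For small $c>0$, the function $U_1-c\ep y$ satisfies \eqref{ode} with $t_1=t_0$ and is thus nonnegative. So $V(t)\ge c\ep e^{\delta t}$ for $t\ge t_0$. Now integrate the $p$-th power of \eqref{VF} over $[R/4,R/2]$, and use Lemma \ref{lem:kato} and $L(R)\le CR$. This gives $\ep e^{\delta R/4}\le CR^{C}$, and hence $R\le C\log(2/\ep)$.
\end{proof}

\section{Lower bounds of the lifespan in three dimensions}\label{sec:lower}

In this section we work under the assumptions of Theorem \ref{thm:lower}. By \cite[Proposition A.1]{STW}, if $N=3$, $0<a\in C^2$ and $b$ is continuous, then for data in $H^2\times H^1$ there is a unique local strong solution, and it is supported in $\{|x|\le L(t)\}$. As in that proposition we use a Liouville transform, here including the damping:
\[
s=L(t),\qquad w(x,s)=\Theta(t)u(x,t),\qquad \Theta=(a\rho)^{\frac12}.
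\]
Since $\pa_t^2u+b\pa_tu=a^2\Theta^{-2}\pa_s(\Theta^2\pa_su)$, the equation becomes
\begin{equation}\label{weq}
\pa_s^2w-\Delta w=\mathcal V(s)w+s^{p-2}\chi(s)|w|^p,\qquad \supp w(s)\subset\{|x|\le s\},
\end{equation}
where, with $\eta=\Theta'/\Theta=\frac12(a'/a+b)$,
\[
\mathcal V(L(t))=a^{-2}\Big(\eta'+\eta^2-\eta\frac{a'}a\Big),\qquad
\chi(L(t))=L^{2-p}a^{-\frac{p+3}2}\rho^{-\frac{p-1}2}.
\]
By {\bf(H2)}, $L(t)\to\infty$, and l'H\^opital's rule gives $ta(t)/L(t)\to1+\alpha$. Consequently
\begin{equation}\label{Vlim}
\lim_{s\to\infty}s^2\mathcal V(s)=\nu(\nu+1),\qquad \nu=\frac{|\mu-1|}{2(1+\alpha)}-\frac12\ge-\frac12 .
\end{equation}
The condition \eqref{range} means exactly that $\nu<1/p'$.

For $t\ge1$, the function $a$ is comparable to $L/t$, and $\overline B-B$ and $s\chi'(s)/\chi(s)$ are bounded. Since $p(2-p)+1-k=-\ell$ when $N=3$, we obtain
\begin{equation}\label{chiJ}
\int_{L(1)}^{L(T)}\chi(s)^p\,ds=\int_1^TL^{p(2-p)}a^{1-k}\rho^{-m}\,dt\le CJ(T),\qquad T\ge1 .
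\end{equation}

We treat \eqref{weq} as a perturbation of the equation with potential $\nu(\nu+1)s^{-2}$. Let $P_\nu$ be the Legendre function, that is, the solution of $((z^2-1)P')'=\nu(\nu+1)P$ which is smooth on $[1,\infty)$ with $P_\nu(1)=1$. Infinity is a regular singular point, where solutions behave like $z^\nu$ or $z^{-\nu-1}$ up to logarithms. Hence, fixing $\kappa\in(\nu,1/p')$, we have
\begin{equation}\label{legendre}
|P_\nu'(z)|\le Cz^{\kappa-1},\qquad z\ge1 .
\end{equation}
Let $1\le s_1\le S$, and let $G\in C(\R^3\times[s_1,S])$ vanish for $|x|\ge s$. A compactly supported strong solution of
\begin{equation}\label{model}
\pa_s^2v-\Delta v-\frac{\nu(\nu+1)}{s^2}v=G,\qquad (v,\pa_sv)(s_1)=(0,0)
\end{equation}
is given by $v=\mathcal DG=\mathcal D_1G+\mathcal D_2G$ (see the Appendix), where
\begin{equation}\label{rep}
\begin{split}
\mathcal D_1G(x,s)&=\int_{s_1}^s\frac1{4\pi(s-\tau)}\int_{|x-y|=s-\tau}G(y,\tau)\,dS(y)\,d\tau,\\
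\mathcal D_2G(x,s)&=\int_{s_1}^s\int_{|x-y|<s-\tau}\frac{P_\nu'(z)}{4\pi s\tau}\,G(y,\tau)\,dy\,d\tau,
\qquad z=\frac{s^2+\tau^2-|x-y|^2}{2s\tau}.
\end{split}
\end{equation}

We use a variant of the norms of John \cite{John} and Lindblad--Sogge \cite{LS}. For a continuous function $v$ and $0\le\beta<S$, put
\[
v^*(\beta)=\sup\{\,s|v(x,s)|\;;\;s_1\le s\le S,\ x\ne0,\ s-|x|=\beta\,\}.
\]
Put $v^*(\beta)=0$ for $\beta\ge S$, and define $\|v\|_S=\|v^*\|_{L^p(0,\infty)}$. By dominated convergence, $\|v\|_S$ is continuous in $S$.

\begin{lemma}\label{lem:linear}
Let $G$ be as above and suppose that
\[
|G(x,s)|\le s^{-2}\vartheta(s)h(s-|x|)\qquad(0<|x|\le s),
\]
where $0\le h\in L^1(0,\infty)$, and $0\le\vartheta\in C([s_1,S])$ is extended by zero. Put
\[
M(\sigma)=\Big(\sup_{[\sigma/2,\sigma]}\vartheta\Big)\int_0^\sigma h(\beta)\,d\beta .
\]
Then, with $C_0$ depending only on $p$ and $\nu$,
\[
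\|\mathcal DG\|_S\le C_0\|M\|_{L^p(0,\infty)},\qquad \|\mathcal DG\|_{L^\infty}\le C_0\|M\|_{L^\infty(0,\infty)} .
\]
\end{lemma}

\begin{proof}
The function $\mathcal DG$ vanishes for $|x|\ge s$. Let $0<r=|x|<s$ and $\beta=s-r$. The formula for spherical means of radial functions gives
\[
|\mathcal D_1G(x,s)|\le\frac1{2r}\iint\varrho\,\tau^{-2}\vartheta(\tau)h(\tau-\varrho)\,d\varrho\,d\tau,
\]
where the integral is over $s_1\le\tau\le s$, $|r-(s-\tau)|\le\varrho\le r+s-\tau$, $\varrho\le\tau$. In the variables $\sigma=\tau+\varrho$ and $\beta'=\tau-\varrho$, this region lies in $\{\beta\le\sigma\le\beta+2r,\ 0\le\beta'\le\beta\}$, and $\sigma/2\le\tau\le\sigma$ there. Hence
\begin{equation}\label{D1}
|\mathcal D_1G(x,s)|\le\frac1{2r}\int_\beta^{\beta+2r}M(\sigma)\frac{d\sigma}\sigma .
\end{equation}
We have either $r\ge s/3$ or $\beta\ge2s/3$. Therefore
\[
(\mathcal D_1G)^*(\beta)\le\frac32\int_\beta^\infty M(\sigma)\frac{d\sigma}\sigma+\frac32\sup_{r>0}\frac1{2r}\int_\beta^{\beta+2r}M(\sigma)\,d\sigma .
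\]
Hardy's inequality and the Hardy--Littlewood maximal theorem give $\|\mathcal D_1G\|_S\le C\|M\|_{L^p}$.

In the integral defining $\mathcal D_2G$ we have $z\ge1$ and may assume $|y|\le\tau$. If $\tau\le\beta/2$, then $|x-y|\le s-\beta/2$, so that $z\ge\beta/(4\tau)$. Thus $z\ge\max\{1,\beta/(4\tau)\}$ in all cases. Moreover, $\int|G(y,\tau)|\,dy\le4\pi M(\tau)$. By \eqref{legendre},
\begin{equation}\label{D2}
s|\mathcal D_2G(x,s)|\le C\int_{s_1}^s\min\Big\{1,\Big(\frac\tau\beta\Big)^{1-\kappa}\Big\}M(\tau)\frac{d\tau}\tau .
\end{equation}
Extend the integral to $(0,\infty)$, put $\tau=\beta\sigma$ and use Minkowski's inequality. This gives
\[
\|\mathcal D_2G\|_S\le C\|M\|_{L^p}\int_0^\infty\min\{1,\sigma^{1-\kappa}\}\,\sigma^{-\frac1p}\frac{d\sigma}\sigma,
\]
and the last integral is finite because $1-\kappa>1/p$.

The $L^\infty$ bound follows from \eqref{D1} and \eqref{D2}, since $M=0$ on $(0,s_1)$ and $s_1\ge1$.
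\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first record two consequences of Lemma \ref{lem:linear}, assuming $s_1\ge\max\{1,2L(1)\}$.

If $|G|\le\delta s^{-2}|v|$, take $\vartheta=\delta/s$ and $h=v^*$. Then $M(\sigma)\le2\delta\sigma^{-1}\int_0^\sigma v^*d\beta$, and $M=0$ on $(0,1)$. The inequalities of Hardy and H\"older give
\begin{equation}\label{lin}
\|\mathcal DG\|_S\le2p'C_0\delta\|v\|_S,\qquad \|\mathcal DG\|_{L^\infty}\le2C_0\delta\|v\|_S .
\end{equation}

If $G=s^{p-2}\chi|v|^p$, take $\vartheta=\chi|_{[s_1,S]}$ and $h=(v^*)^p$. Then $M$ is supported in $[s_1,2S]$, and $M(\sigma)\le C\chi(\sigma/2)\|v\|_S^p$ because $s\chi'/\chi$ is bounded. With $S=L(T)$, \eqref{chiJ} gives
\begin{equation}\label{nonlin}
\|\mathcal DG\|_S\le CJ(T)^{\frac1p}\|v\|_S^p,\qquad \|\mathcal DG\|_{L^\infty}\le C_0\Big(\max_{[s_1,S]}\chi\Big)\|v\|_S^p .
\end{equation}

By \eqref{Vlim}, we can now fix $s_1$ so large that
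\[
|s^2\mathcal V(s)-\nu(\nu+1)|\le\frac1{4p'C_0}\qquad(s\ge s_1).
\]
Let $T_*$ be the maximal existence time of the strong solution. We use two standard facts about \eqref{weq}. Both follow from the energy estimate, the embedding $H^2(\R^3)\subset L^\infty(\R^3)$ and the bound $\||w|^p\|_{H^1}\le p\|w\|_{L^\infty}^{p-1}\|w\|_{H^1}$. First, if $T_*<\infty$, then $w$ is unbounded on $\R^3\times[r_0,L(T_*))$. Second, for small $\ep$ we have $L(T_*)>s_1$ and $\|(w,\pa_sw)(s_1)\|_{H^2\times H^1}\le C\ep$.

Let $w_0$ solve $\pa_s^2w_0=\Delta w_0$ with the data of $w$ at $s_1$. These data are supported in $\{|x|\le s_1\}$, so they are also $O(\ep)$ in $W^{2,1}\times W^{1,1}$. The Sobolev embedding (for $s\le s_1+1$) and the classical $L^1$--$L^\infty$ decay estimate (for $s\ge s_1+1$) give $s|w_0|\le C\ep$. By Huygens' principle, $w_0$ is supported in $\{0\le s-|x|\le2s_1\}$. Hence $\|w_0\|_S\le C\ep$ uniformly in $S$. Applying \eqref{rep} to $w-w_0$, we have
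\begin{equation}\label{inteq}
w=w_0+\mathcal D\Big[\frac{\nu(\nu+1)}{s^2}w_0\Big]
+\mathcal D\Big[\Big(\mathcal V-\frac{\nu(\nu+1)}{s^2}\Big)w\Big]
+\mathcal D\big[s^{p-2}\chi|w|^p\big].
\end{equation}
By \eqref{lin}, the third term has norm at most $\frac12\|w\|_S$. Using \eqref{lin} and \eqref{nonlin} for the other terms, we find $C_1,C_2$ independent of $\ep$ such that $\|w\|_{s_1}\le C_1\ep$ and
\[
\|w\|_S\le C_1\ep+C_2J(T)^{\frac1p}\|w\|_S^p,\qquad s_1\le S=L(T),\quad T<T_* .
\]

Choose $c>0$ with $C_2c^{1/p}(2C_1)^p<C_1$, and suppose that $T_*<\infty$ and $J(T_*)\le c\ep^{-p(p-1)}$. Then $\|w\|_S$ cannot take the value $2C_1\ep$. By continuity, $\|w\|_S<2C_1\ep$ for all $S\in[s_1,L(T_*))$. The $L^\infty$ bounds in \eqref{lin} and \eqref{nonlin}, applied to \eqref{inteq}, now show that $w$ is bounded up to $s=L(T_*)$. This is a contradiction.

Thus $T_*=\infty$ or $J(T_*)>c\ep^{-p(p-1)}$, which proves the first assertion. The others follow from it and Theorem \ref{thm:main}.
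\end{proof}

\section*{Appendix}

The formula \eqref{rep} comes from the classical Riemann function of the Euler--Poisson--Darboux equation. We verify it for completeness. Fix $\tau>0$, and for $0\le r\le s-\tau$ put
\[
z=\frac{s^2+\tau^2-r^2}{2s\tau},\qquad \mathcal R(s,r)=P_\nu(z).
\]
One computes $z_s^2-z_r^2=(z^2-1)/s^2$ and $z_{ss}-z_{rr}=2z/s^2$. Legendre's equation then gives
\[
\mathcal R_{ss}-\mathcal R_{rr}=\frac{\nu(\nu+1)}{s^2}\mathcal R .
\]
Moreover, $\mathcal R_r(s,0)=0$ and $\mathcal R(s,s-\tau)=1$. In particular, $\mathcal R_s+\mathcal R_r=0$ at $r=s-\tau$. For $\xi\in\R^3$ define
\[
\mathcal E(s,\tau,\xi)=\int_0^{s-\tau}\mathcal R(s,r)\cos(r|\xi|)\,dr .
\]
Differentiating twice in $s$ and integrating by parts twice in $r$, we obtain
\[
\pa_s^2\mathcal E+|\xi|^2\mathcal E=\frac{\nu(\nu+1)}{s^2}\mathcal E,\qquad (\mathcal E,\pa_s\mathcal E)|_{s=\tau}=(0,1).
\]
By Duhamel's principle, the Fourier transform of the solution of \eqref{model} is
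$\hat v(\xi,s)=\int_{s_1}^s\mathcal E(s,\tau,\xi)\hat G(\xi,\tau)\,d\tau$.
One integration by parts in the definition of $\mathcal E$ gives
\[
\mathcal E(s,\tau,\xi)=\frac{\sin((s-\tau)|\xi|)}{|\xi|}+\int_0^{s-\tau}\frac{rP_\nu'(z)}{s\tau}\,\frac{\sin(r|\xi|)}{|\xi|}\,dr .
\]
In $\R^3$, the multiplier $\sin(r|\xi|)/|\xi|$ acts as convolution with $(4\pi r)^{-1}$ times the surface measure of $\{|x|=r\}$. This yields \eqref{rep}.

\end{document}
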